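\documentclass{amsart}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\e{\varepsilon}
\def\z{\zeta}
\def\ov{\overline}
\def\C{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\nn{{\langle n\rangle}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Schur flows on the whole line]{Schur flows on the whole line with rough symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semi-infinite Schur flow is equivalent to a Lax equation for CMV matrices and to an exponential modification of the orthogonality measure. We prove such an equivalence on the whole lattice, for the flow generated by any bounded Borel function $g$ of the CMV matrix, and solve the Cauchy problem explicitly for all initial data. Boundedness is exactly the right hypothesis: for every unbounded $g$ some data have no solution and some have a continuum of solutions. For half-line data and for stationary random data uniqueness survives for all $g$, and we give necessary and sufficient conditions for existence.
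\end{abstract}

\maketitle

\section{Introduction}

Moser \cite{Mo} and Berezanskii \cite{Be} integrated the finite and the semi-infinite Toda lattices by observing that the spectral measure attached to the end of the chain gets multiplied by an exponential. Golinskii \cite[Theorem 1]{Go} established the counterpart for orthogonal polynomials on the unit circle $\TT$. He showed that the Schur flow
\begin{equation}\label{schur}
\a_n'=(1-|\a_n|^2)(\a_{n+1}-\a_{n-1}),\qquad n\ge0,\quad \a_{-1}=-1,
\end{equation}
is equivalent to a Lax equation for the CMV matrix, and also to the law
$d\mu_t=C(t)e^{t(\z+\z^{-1})}d\mu_0$ for the measure with Verblunsky coefficients $\a_n(t)$. For the doubly infinite system he recorded the Lax equation only.

Two features of this theorem look special: the chain has an end point, and the exponent is $\z+\z^{-1}$. We remove the first, and determine exactly which functions can replace the second.

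We first fix the notation; see \cite{CMV,S1} for background. Let $\{e_n\}$ be the standard basis of $\ell^2(\ZZ)$ and $H_n$ the closed span of $\{e_k\}_{k\le n}$. For a matrix $B$, we write $\ov B$ for its entrywise conjugate and $B_+$, $B_-$ for its strictly upper and strictly lower parts. We also put
$$
B_\nn:=B_{n,n+1}\quad(n\text{ odd}),\qquad B_\nn:=B_{n+1,n}\quad(n\text{ even}).
$$
Given $\a=\{\a_n\}\in\ov\DD^{\,\ZZ}$, let $\rho_n=(1-|\a_n|^2)^{1/2}$ and
$$
\Theta_n=\begin{pmatrix}\ov\a_n&\rho_n\\ \rho_n&-\a_n\end{pmatrix},\qquad
\cL=\bigoplus_{n\text{ even}}\Theta_n,\qquad \cM=\bigoplus_{n\text{ odd}}\Theta_n,\qquad \C=\cL\cM,
$$
where $\Theta_n$ acts on the span of $e_n,e_{n+1}$. The CMV matrix $\C$ is unitary and five-diagonal. Let $E$ be its spectral resolution, $\sigma_{jk}=\langle E(\cdot)e_k,e_j\rangle$ and $\sigma_n=\sigma_{nn}$. Then $|\sigma_{jk}|\le\frac12(\sigma_j+\sigma_k)$.

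A \emph{symbol} is a Borel function $g:\TT\to\mathbb{R}$. If $g\in L^1(\sigma_n)$ for all $n$, the Hermitian matrix $G=g(\C)$ with entries $G_{jk}=\int g\,d\sigma_{jk}$ is defined, and the entries are Borel functions of $\C$. The \emph{Schur flow with symbol $g$} is the system
\begin{equation}\label{flow}
\a_n'=\rho_n\,g(\C)_\nn,\qquad n\in\ZZ.
\end{equation}
For $g=\z+\z^{-1}$ we have $G_\nn=\rho_n(\a_{n+1}-\a_{n-1})$, which gives the equations in \eqref{schur}. Real Laurent polynomials give the defocusing Ablowitz--Ladik hierarchy \cite{AL,Ne}. By a \emph{solution} on $[0,T]$ we mean a family of absolutely continuous functions $\a_n:[0,T]\to\ov\DD$ which satisfy
\begin{equation}\label{flux}
\int_0^T\!\!\int_\TT|g|\,d\sigma_{n,t}\,dt<\infty,\qquad n\in\ZZ,
\end{equation}
and obey \eqref{flow} for almost every $t$. Condition \eqref{flux} is automatic for bounded $g$.

Finally, to \emph{orthonormalize} $\{e_n\}_{n\in\ZZ}$ in an equivalent inner product on $\ell^2(\ZZ)$ means to take for $u_n$ the unit vector in $H_n$ which is orthogonal to $H_{n-1}$ and has a positive $n$-th coordinate. These vectors form a basis (Lemma 4).

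Our main results are the following two theorems.

\medskip\noindent
{\bf Theorem 1}. {\it Let $g$ be a bounded symbol. Let $\a(t)\in\ov\DD^{\,\ZZ}$ for $0\le t\le T$, with $|\a_m(0)|<1$ for at least one $m$. The following are equivalent.
\begin{enumerate}
\item $\a(t)$ is a solution of \eqref{flow}.
\item The entries of $\C(t)$ are absolutely continuous and, for almost every $t$,
\begin{equation}\label{lax}
\C'=[A,\C],\qquad A=G_++\tfrac12\diag G,\qquad G=g(\C(t)).
\end{equation}
\item $\C(t)$ is the matrix of the operator $\C(0)$ in the basis obtained by orthonormalizing $\{e_n\}$ in the inner product
\begin{equation}\label{inner}
\langle x,y\rangle_t=\int_\TT e^{tg(\z)}\,d\langle E_0(\z)x,y\rangle,
\end{equation}
where $E_0$ is the spectral resolution of $\C(0)$.
\end{enumerate}
Moreover, every $\a(0)\in\ov\DD^{\,\ZZ}$ gives rise to exactly one solution. It is defined and real analytic for all $t\in\mathbb{R}$, the operators $\C(t)$ are unitarily equivalent, and
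\begin{equation}\label{formula}
\a_n(t)=\a_n(0)-\rho_n(0)\,
\frac{\big(W_{n+1}(t)^{-1}\big)_\nn}{\big(W_{n+1}(t)^{-1}\big)_{n+1,n+1}}\,,
\end{equation}
where $W_n(t)$ is the compression of $W(t)=e^{tg(\C(0))}$ to $H_n$.}

\medskip\noindent
{\bf Theorem 2}. {\it Let $g$ be any unbounded symbol.
\begin{enumerate}
\item[(a)] There is $\a(0)\in\DD^\ZZ$ for which \eqref{flow} has a continuum of solutions on $[0,\infty)$, any two of them different at every $t>0$.
\item[(b)] There is $\a(0)\in\ov\DD^{\,\ZZ}$, with $g\in L^1(\sigma_n)$ for all $n$, for which \eqref{flow} has no solution on any interval $[0,T]$.
\end{enumerate}}

So existence for all data and uniqueness for all data are each equivalent to the boundedness of $g$.

\smallskip\noindent
{\sl Remarks}. 1. Call $\a$ a \emph{half-line sequence} if $\a_n=-1$ for $n<0$ and $|\a_n|<1$ for $n\ge0$. Then $\C$ is the direct sum of $-I$ and the usual CMV matrix of the measure $\mu=\sigma_0$ with Verblunsky coefficients $\{\a_n\}_{n\ge0}$. The second summand is multiplication by $\z$ in $L^2(\mu)$, in the basis $\{\chi_n\}$ obtained by orthonormalizing $1,\z,\z^{-1},\ldots$. For such data statement (3) therefore reads
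\begin{equation}\label{bessel}
d\mu_t=C(t)e^{tg}\,d\mu_0,
\end{equation}
with a normalizing constant $C(t)$. The choice $g=\z+\z^{-1}$ is Golinskii's theorem.

2. If $|\a_n(0)|=1$ for all $n$, the solution is constant by Lemma 3. These data are excluded from the equivalence only because $\C$ does not determine $\a$ for them.

3. For unbounded symbols we find the exact condition for solvability in two cases. For half-line data it is $e^{Tg}\in L^1(\mu_0)$ (Theorem 7). For stationary random data it is $g\in L^1(\cN)$, where $\cN$ is the density of states (Theorem 8). We do not give a criterion for an individual whole-line datum.

\smallskip
Solving Lax equations by factorization is an idea of Symes \cite{Sy}, extended to operators in Hilbert space by Deift, Li and Tomei \cite{DLT}, and the proof of Theorem 1 follows this method. For finite CMV matrices it was developed by Killip and Nenciu \cite{KN} and by Li \cite{Li}, who wrote separate equations for $\cL$ and $\cM$. Simon \cite[Appendix A]{S2} treated bounded symbols on the half-line.

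On the whole line the closest results known to us concern Jacobi matrices. Knill \cite{Kn} studied stationary data and analytic symbols by QR decomposition. Ong and Remling \cite{OR} constructed the flows with $C^2$ symbols, and left open whether they act by unitary equivalence; the obstacle is that the triangular part of a bounded operator may be unbounded. Theorem 6 answers their question, for all locally bounded Borel symbols. Zhang, Kotani and Xu \cite{ZKX} described the flows with symbols analytic near the spectrum by tau functions. Zhang \cite{Zh} recently proved that classical solutions of the Toda lattice which exist for all real times are unique, with no growth condition on the coefficients. This might suggest that \eqref{flux} alone forces uniqueness for \eqref{flow}. Theorem 2 shows that it never does for all data unless $g$ is bounded.

Theorem 1 is proved in Sections 2 and 3, where we also characterize continuous dependence on the data and treat the Toda flows. Section 4 contains the half-line theorem and the proof of Theorem 2. Stationary data are the subject of Section 5.

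\section{Proof of Theorem 1: $(1)\Rightarrow(2)$}

In this section $g$ may be unbounded. All matrix products involve only matrices which vanish below some subdiagonal, or else have a banded factor. Their entries are thus finite sums.

Since $\cL$ and $\cM$ are symmetric, $\C^T=\cM\cL=\cL^{-1}\C\cL=\cM\C\cM^{-1}$. Also $g(\C^T)=G^T=\ov G$. Hence
\begin{equation}\label{inter}
G\cL=\cL\ov G,\qquad \ov G\cM=\cM G.
\end{equation}
For unbounded $g$ these identities follow by truncating $g$.

\medskip\noindent
{\bf Lemma 3}. {\it Put $\gamma_n=\frac12(G_{n+1,n+1}-G_{nn})$. The matrices $A\cL-\cL\ov A$ and $\ov A\cM-\cM A$ are obtained from $\cL$ and $\cM$ by replacing each $\Theta_n$ with
\begin{equation}\label{block}
\rho_n\begin{pmatrix}\ov{G_\nn}&\gamma_n\\ \gamma_n&-G_\nn\end{pmatrix}.
\end{equation}
Every solution of \eqref{flow} satisfies \eqref{lax} and}
\begin{equation}\label{rho}
\rho_n(t)=\rho_n(0)\exp\int_0^t\gamma_n(s)\,ds.
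\end{equation}

\noindent{\it Proof}. Divide all matrices into $2\times2$ blocks as $\cL$ is divided. Below the block diagonal $A$ vanishes, and above it $A$ agrees with $G$. By \eqref{inter}, $A\cL-\cL\ov A$ is block diagonal.

For even $n$ put $a=G_{nn}$, $b=G_{n,n+1}=\ov{G_\nn}$ and $d=G_{n+1,n+1}$. The $(n,n+1)$ entry of the first identity in \eqref{inter} is
\begin{equation}\label{abd}
2\Re(\a_nb)=\rho_n(a-d).
\end{equation}
The diagonal block of $A\cL-\cL\ov A$ is
$$
\begin{pmatrix}\frac a2&b\\0&\frac d2\end{pmatrix}\Theta_n-\Theta_n\begin{pmatrix}\frac a2&\ov b\\0&\frac d2\end{pmatrix}
=\begin{pmatrix}\rho_nb&\rho_n\frac{a-d}2-2\Re(\a_nb)\\ \rho_n\frac{d-a}2&-\rho_n\ov b\end{pmatrix},
$$
and this is \eqref{block} by \eqref{abd}. For $\cM$ and odd $n$, replace $G$ by $\ov G$; again $b=\ov{G_\nn}$.

Along a solution, \eqref{abd} gives $(\rho_n^2)'=-2\rho_n\Re(\a_nb)=2\gamma_n\rho_n^2$. As $\gamma_n$ is integrable by \eqref{flux}, we get \eqref{rho}. Therefore $\Theta_n'$ equals \eqref{block}, that is,
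\begin{equation}\label{pair}
\cL'=A\cL-\cL\ov A,\qquad \cM'=\ov A\cM-\cM A.
\end{equation}
The product rule yields \eqref{lax}. \hfill$\square$

\smallskip
This proves $(1)\Rightarrow(2)$. We record the symmetries of \eqref{flow} for later use.
\begin{itemize}
\item Adding a constant to $g$ does not change the system.
\item The shift $\a_n\mapsto\a_{n+1}$ preserves solutions. It replaces $\C$ by a shifted copy of $\C^T$.
\item The rotation $\a_n\mapsto\lambda\a_n$, $|\lambda|=1$, preserves solutions. It replaces $\C$ by $D\C D^{-1}$, where $D$ is diagonal with $1$ at even and $\lambda$ at odd sites.
\item The reflection $\a_n\mapsto-\ov\a_{-n}$ takes solutions for $g$ to solutions for $-g$. It conjugates $\C$ by the involution $e_n\mapsto e_{1-n}$.
\end{itemize}

\section{Proof of Theorem 1: $(2)\Rightarrow(3)\Rightarrow(1)$}

Let $\cR$ be the group of bounded invertible operators $R$ such that $RH_n=H_n$ and $R_{nn}>0$ for all $n$. The next lemma is known (cf.\ \cite{Ar}); we need the formulas in its proof.

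\medskip\noindent
{\bf Lemma 4}. {\it A bounded, positive and invertible operator $W$ has a unique factorization $W=R^*R$ with $R\in\cR$. The vectors $u_n=R^{-1}e_n$ are the orthonormalization of $\{e_n\}$ in the inner product $\langle Wx,y\rangle$.}

\smallskip\noindent{\it Proof}. Let $W_n$ be the compression of $W$ to $H_n$. The orthonormalized vectors are
\begin{equation}\label{un}
u_n=(W_n^{-1})_{nn}^{-1/2}\,W_n^{-1}e_n.
\end{equation}
A vector of $H_n$ which is $W$-orthogonal to all $u_k$, $k\le n$, lies in $\bigcap_kH_k=\{0\}$. So $\{u_k\}_{k\le n}$ is a $W$-orthonormal basis of $H_n$, and $\{u_k\}_{k\in\ZZ}$ is one of $\ell^2(\ZZ)$. Define $R$ by $Ru_n=e_n$. Then $R\in\cR$ and $R^*R=W$. Two such factors differ by a unitary element of $\cR$, which must be diagonal and so equal to $I$. \hfill$\square$

\smallskip
Let $R(t)$ be the factor of $W(t)=e^{tG(0)}$. Statement (3) says that
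\begin{equation}\label{sim}
\C(t)=R(t)\C(0)R(t)^{-1}.
\end{equation}
We shall use that a similarity between two unitary operators extends to bounded Borel functions of them. Indeed, the corresponding complex spectral measures have equal moments.

\medskip\noindent
$(2)\Rightarrow(3)$. The matrix $A$ need not be bounded. However, it is triangular and $A+A^*=G$ is bounded, and this is enough.

Let $M=\sup|g|$. For a finite interval $\Lambda\subset\ZZ$ let $A_\Lambda$ be the corresponding section of $A$, and solve $V_\Lambda'=A_\Lambda V_\Lambda$, $V_\Lambda(0)=I$. Taking sections is multiplicative on upper triangular matrices. So the $V_\Lambda$ are the sections of one upper triangular matrix $V$ with positive diagonal, $V'=AV$, and the $V_\Lambda^{-1}$ are the sections of its inverse. For $x$ supported in $\Lambda$,
\begin{equation}\label{energy}
\frac d{dt}\|V_\Lambda x\|^2=\langle GV_\Lambda x,V_\Lambda x\rangle .
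\end{equation}
Hence $\|V_\Lambda^{\pm1}\|\le e^{Mt/2}$ for all $\Lambda$, and $V(t)\in\cR$.

By \eqref{lax}, the matrix $Y=\C(t)V(t)-V(t)\C(0)$ satisfies $Y'=AY$ and $Y(0)=0$. Since $Y_{jk}=0$ for $j>k+2$, descending induction on $j$ gives $Y=0$. Thus
$$
\C(t)=V\C(0)V^{-1},\qquad G(t)=VG(0)V^{-1}.
$$
Now integrate \eqref{energy} and let $\Lambda\uparrow\ZZ$. We have $V_\Lambda x\to Vx$ in $\ell^2$, boundedly in time, and $V^*GV=V^*VG(0)$. After polarization we obtain, in the weak sense,
$$
V(t)^*V(t)=I+\int_0^tV(s)^*V(s)\,G(0)\,ds .
$$
Iteration gives $V^*V=e^{tG(0)}$. So $V=R$ by Lemma 4, and \eqref{sim} follows.

\medskip\noindent
$(3)\Rightarrow(1)$. We first construct a solution for an arbitrary $\a(0)$. For $t\in\mathbb{R}$ put
\begin{equation}\label{dress}
\widehat\cL=R\,\cL(0)\,\ov R^{\,-1},\qquad \widehat\cM=\ov R\,\cM(0)\,R^{-1}.
\end{equation}
Apply \eqref{inter} to the symbol $e^{tg}$. It gives $\cL(0)^*W\cL(0)=\ov W=\ov R^{\,*}\ov R$, so the invertible operator $\widehat\cL$ is unitary. It maps $H_n$ onto itself for odd $n$, and therefore it is block diagonal like $\cL$. Its block on $\{n,n+1\}$, $n$ even, is
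$$
\begin{pmatrix}R_{nn}&R_{n,n+1}\\0&R_{n+1,n+1}\end{pmatrix}\Theta_n(0)
\begin{pmatrix}R_{nn}&\ov R_{n,n+1}\\0&R_{n+1,n+1}\end{pmatrix}^{-1}.
$$
This unitary matrix has determinant $-1$ and a nonnegative lower left entry. So it is the matrix $\Theta$ of a number $\widehat\a_n(t)\in\ov\DD$, and its first column shows that
\begin{equation}\label{hat}
\ov{\widehat\a_n(t)}=\ov{\a_n(0)}+\rho_n(0)\frac{R_{n,n+1}}{R_{nn}},\qquad
\widehat\rho_n(t)=\rho_n(0)\frac{R_{n+1,n+1}}{R_{nn}}.
\end{equation}
The same holds for $\widehat\cM$ and odd $n$, with $\ov R$ in place of $R$. The $n$-th coordinate of $Ru_{n+1}=e_{n+1}$ and \eqref{un} give
$$
\frac{R_{n,n+1}}{R_{nn}}=-\frac{(W_{n+1}^{-1})_{n,n+1}}{(W_{n+1}^{-1})_{n+1,n+1}},
$$
so $\widehat\a_n$ is given by \eqref{formula}. The CMV matrix of $\widehat\a$ is
$$
\widehat\C=R\C(0)R^{-1}=U\C(0)U^*,
$$
where $U=RW^{-1/2}$ is unitary.

By \eqref{un}, each $u_n(t)$ is a real analytic $\ell^2$-valued function. Hence the entries of $R^{-1}$ and $R$ are real analytic. The matrix $\widehat A=R'R^{-1}=-R(R^{-1})'$ is upper triangular with real diagonal, and $\widehat A_{jk}=-\langle Wu_k',u_j\rangle$. Differentiating the relations $\langle Wu_k,u_j\rangle=\delta_{jk}$, we find
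$$
\widehat A+\widehat A^{\,*}=RG(0)R^{-1}=g(\widehat\C).
$$
So $\widehat A$ is the matrix $A$ in \eqref{lax} built from $\widehat\C$. Differentiation of \eqref{dress} now gives \eqref{pair}. By Lemma 3, $\widehat\a$ solves \eqref{flow}.

Suppose that (3) holds. Then $\C(t)=\widehat\C(t)$, and $\widehat\rho_m(t)>0$ by \eqref{hat}. It remains to see that a CMV matrix with some $\rho_m>0$ determines $\a$. Up to signs and conjugation its entries are $\ov\a_n\a_{n-1}$, $\rho_n\a_{n\pm1}$ and $\rho_n\rho_{n+1}$. They determine $\rho_n^2=|\rho_n\a_{n+1}|^2+(\rho_n\rho_{n+1})^2$ for all $n$, and then $\a_{m+1}$. Once $\a_n$ is known, so are $\a_{n\pm1}$, because $\a_n$ and $\rho_n$ do not both vanish. Thus $\a=\widehat\a$, which proves (1).

The chain $(1)\Rightarrow(2)\Rightarrow(3)$ and the last paragraph also prove uniqueness, apart from the case in Remark 2, where it follows from \eqref{rho}. Theorem 1 is proved. \hfill$\square$

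\smallskip
Write $\cS^g$ for the time-one map of \eqref{flow}, so that $\a(t)=\cS^{tg}\a(0)$.

\medskip\noindent
{\bf Theorem 5}. {\it Let $g$ and $h$ be bounded symbols.
\begin{enumerate}
\item[(a)] $\cS^h\cS^g=\cS^{g+h}$, and $\cS^g$ commutes with the shift.
\item[(b)] $\cS^g$ is continuous in the product topology if and only if $g$ is continuous.
\item[(c)] $\cS^g$ preserves $\ell^2(\ZZ)\cap\DD^\ZZ$.
\end{enumerate}}

\noindent{\it Proof}. (a) Let $R_1^*R_1=e^{g(\C)}$ and $R_2^*R_2=R_1e^{h(\C)}R_1^{-1}$ be the factorizations for the two steps. Then $(R_2R_1)^*R_2R_1=e^{(g+h)(\C)}$, and \eqref{dress} gives the first claim. The second follows from uniqueness.

(b) Let $g$ be continuous. Coordinatewise convergence of the data implies strong convergence of $\C^{\pm1}$, of $W$, and of the uniformly bounded operators $W_n^{-1}$. So \eqref{formula} is continuous.

Conversely, let $z_k\to z$ and $g(z_k)\to l\ne g(z)$. Recall that for measures with infinite support weak convergence is equivalent to convergence of all Verblunsky coefficients. Let $m$ be normalized Lebesgue measure. The measures $\frac12(m+\delta_{z_k})$ tend to $\frac12(m+\delta_z)$. Their images under \eqref{bessel} at $t=1$ tend to a multiple of $e^gm+e^l\delta_z$, which is not the image of the limit.

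(c) By \eqref{hat}, $\prod_{n=j}^k\rho_n$ is multiplied by $R_{k+1,k+1}/R_{jj}\ge e^{-M}$. \hfill$\square$

\smallskip
The argument applies equally to the generalized Toda flows of \cite{OR}.

\medskip\noindent
{\bf Theorem 6}. {\it Let $f:\mathbb{R}\to\mathbb{R}$ be a locally bounded Borel function and $J(0)$ a bounded Jacobi matrix on $\ZZ$. The equation
$$
J'=[f(J)_+-f(J)_-,\,J],
$$
understood entrywise, has exactly one solution in Jacobi matrices with locally absolutely continuous entries and locally bounded norm. It is global, and $J(t)$ is unitarily equivalent to $J(0)$.}

\smallskip\noindent{\it Proof}. With $G=2f(J)$ the equation is $J'=[A,J]$, where $A=G_++\frac12\diag G$. The proof of $(2)\Rightarrow(3)$ applies without change and gives $J(t)=RJ(0)R^{-1}$, where $R^*R=e^{tG(0)}$. Conversely, this real matrix equals $UJ(0)U^*$, so it is symmetric. It vanishes below the first subdiagonal, and that subdiagonal is positive. Hence it is a Jacobi matrix. As before $R'=AR$, so it solves the equation. \hfill$\square$

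\section{Unbounded symbols: proof of Theorem 2}

We start with the half-line, where uniqueness needs no hypothesis on $g$.

\medskip\noindent
{\bf Theorem 7}. {\it Let $g$ be any symbol and $\a(0)$ a half-line sequence with measure $\mu_0$. A solution on $[0,T]$ exists if and only if $e^{Tg}\in L^1(\mu_0)$. It is then unique and given by \eqref{bessel}.}

\smallskip\noindent{\it Proof}. By \eqref{rho}, a solution consists of half-line sequences; let $\mu_t$ be their measures. Lemma 3 gives $(\C^k)'=[A,\C^k]$ for $k\ge0$. The $(0,0)$ entry of this identity is
\begin{equation}\label{mom}
\frac d{dt}\int\z^k\,d\mu_t=(G\C^k)_{00}-G_{00}(\C^k)_{00}=\int\z^k(g-G_{00})\,d\mu_t .
\end{equation}
By conjugation, the two outer terms agree for all $k\in\ZZ$. Put $\nu_t=\exp(\int_0^tG_{00}\,ds)\,\mu_t$. Then
$$
\nu_t=\mu_0+\int_0^tg\,\nu_s\,ds,
$$
since both sides are finite measures by \eqref{flux} and have the same moments. On each set $\{|g|\le N\}$, Gronwall's inequality for the total variation gives $\nu_t=e^{tg}\mu_0$. This proves \eqref{bessel} and $e^{Tg}\in L^1(\mu_0)$.

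Conversely, let $e^{Tg}\in L^1(\mu_0)$ and define $\mu_t$ by \eqref{bessel}. Then
$$
\int_0^T\!\!\int|g|e^{tg}\,d\mu_0\,dt=\int|e^{Tg}-1|\,d\mu_0<\infty .
$$
So the moments of $\mu_t$ are absolutely continuous on $[0,T]$ and satisfy \eqref{mom} for $0<t<T$. The number $\a_n$ and the coefficients of $\chi_n$ are smooth functions of finitely many moments. Hence $\a_n$ is absolutely continuous, and \eqref{flux} holds because $\sigma_{jk}=\chi_k\ov\chi_j\,\mu_t$ for $j,k\ge0$.

Fix $t\in(0,T)$. For real $h\in L^1(\mu_t)$, compare $\rho_nh(\C)_\nn$ with the derivative of $\a_n$ at $\mu_t$ in the direction $(h-\int h\,d\mu_t)\mu_t$. Both are continuous linear functionals of $h$. They agree for bounded $h$ by Theorem 1 and Remark 1. So they agree for $h=g$, and this is \eqref{flow}. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 2}. By reflection we may assume that $g$ is unbounded above. Choose $z\in\TT$ and distinct points $y_j\in\TT\setminus\{z\}$ with
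$$
g(y_j)\ge j,\qquad |y_j-z|\le2^{-j-1},\qquad j\ge1.
$$
For (b), take $\mu_0$ proportional to $\sum_jj^{-2}g(y_j)^{-1}\delta_{y_j}$. Then $g\in L^1(\mu_0)$, while $e^{Tg}\notin L^1(\mu_0)$ for all $T>0$. Theorem 7 applies.

We turn to (a). Since an arc is uncountable, there is an infinite set $P_+=\{x_1,x_2,\ldots\}\subset\TT$ on which $g$ is bounded and $|x_i+z|\le\frac14$. Put
$$
y_\infty=z,\qquad P_-=\{y_j:1\le j\le\infty\},\qquad P=P_+\cup P_-,
$$
and let $\e(p)=\pm1$ for $p\in P_\pm$. Adding a positive constant to $g$, we may assume $g\ge0$ on $P$. Fix a parameter $c>0$ and define
$$
w_t(p)=w_0(p)e^{t\e(p)g(p)},\qquad w_0(x_i)=2^{-i},\quad w_0(y_j)=1\ \ (j<\infty),\quad w_0(z)=c.
$$
For finite $F\subset P$ let $\e(F)=\sum_{p\in F}\e(p)$ and
$$
\omega_t(F)=\prod_{\{p,q\}\subset F}|p-q|^{2\e(p)\e(q)}\prod_{p\in F}w_t(p),
$$
the first product being over pairs of distinct points. The sets $P_\pm$ have diameter at most $\frac12$ and lie at distance at least $\frac32$ from each other. So each factor in the first product is at most $1$, and
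\begin{equation}\label{add}
\omega_t(F\cup\{p\})\le w_t(p)\,\omega_t(F),\qquad p\notin F.
\end{equation}
For $t>0$ the weights $w_t$ are summable. Hence we can define, for $n\in\ZZ$,
$$
\tau_n(t)=\sum_{\e(F)=n}\omega_t(F),\qquad
\eta_n(t)=\sum_{\e(F)=n}\omega_t(F)\prod_{p\in F}p^{-\e(p)},
$$
\begin{equation}\label{example}
\a_n(t)=(-1)^n\,\frac{\eta_{n+1}(t)}{\tau_{n+1}(t)} .
\end{equation}
These sums have the form of Hirota's multisoliton tau functions. We show in four steps that \eqref{example} gives the required solutions as $c$ varies.

\smallskip\noindent
1. {\sl Approximation by half-line flows}. We use the classical formulas of Heine, in their form for a discrete measure $\mu$ with infinite support. For a finite set $Q$ of atoms let
$$
h(Q)=\prod_{\{p,q\}\subset Q}|p-q|^2\prod_{p\in Q}\mu(\{p\}).
$$
Then $D_N=\sum_{|Q|=N}h(Q)$ is the Toeplitz determinant of order $N$, and
\begin{gather*}
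\a_{N-1}(\mu)=\frac{(-1)^{N-1}}{D_N}\sum_{|Q|=N}h(Q)\prod_{q\in Q}\ov q,\qquad
\rho_N^2(\mu)=\frac{D_ND_{N+2}}{D_{N+1}^2},\\
\sum_{k<N}|\chi_k(p)|^2\mu(\{p\})=\frac1{D_N}\sum_{|Q|=N,\ Q\ni p}h(Q).
\end{gather*}
The normalization of $\mu$ is immaterial here.

For even $K\ge2$ let $Y_K=\{y_1,\ldots,y_{K-1},z\}$, and define a measure on $P_+\cup Y_K$ by
$$
\mu^K_t(\{p\})=w_t(p)^{\e(p)}\prod_{y\in Y_K\setminus\{p\}}|p-y|^{-2}.
$$
It is finite, $g$ is bounded on its atoms, and $\mu_t^K=e^{tg}\mu_0^K$. We exchange particles and holes on $Y_K$, a standard device for discrete ensembles (cf.\ \cite{Bo}). Namely, write $Q$ as the symmetric difference of $Y_K$ and $F$. Then $\mathbf 1_Q=\mathbf 1_{Y_K}+\e\mathbf 1_F$. Substituting this into $\log h(Q)$, which is quadratic in $\mathbf 1_Q$, we get
$$
|Q|=K+\e(F),\qquad h(Q)=h(Y_K)\,\omega_t(F).
$$

Let a superscript $K$ mean that the sums over $F$ are restricted to $F\subset P_+\cup Y_K$. Heine's formulas give
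$$
\a_{K+n}(\mu^K_t)=\a_n^K(t)\prod_{y\in Y_K}\ov y,\qquad n\ge-K .
$$
By Theorem 7 and the shift and rotation symmetries, the $\a_n^K$ form a solution of \eqref{flow}, once they are continued by a unimodular constant for $n<-K$. For $n\ge-K$ this solution satisfies
\begin{equation}\label{Kform}
(\rho_n^K)^2=\frac{\tau_n^K\tau_{n+2}^K}{(\tau_{n+1}^K)^2},\qquad
\sigma_n^K(\{p\})=\e(p)\big(\pi_{n+1}^K(p)-\pi_n^K(p)\big),
\end{equation}
where $\sigma_n^K$ is carried by $P_+\cup Y_K$ and, by \eqref{add},
\begin{equation}\label{pi}
0\le\pi_n^K(p):=\frac1{\tau_n^K}\sum_{\substack{F\subset P_+\cup Y_K\\ \e(F)=n,\ F\ni p}}\omega_t(F)
\le w_t(p)\,\frac{\tau^K_{n-\e(p)}}{\tau^K_n}.
\end{equation}
Since $(\log\tau_n^K)'=\sum_p\e(p)g(p)\pi_n^K(p)$, we also have
\begin{equation}\label{Kflux}
\int g\,d\sigma_{n,t}^K=\frac d{dt}\log\frac{\tau_{n+1}^K}{\tau_n^K}.
\end{equation}

\smallskip\noindent
2. {\sl The equation for $t>0$}. Fix $0<t_1<t_2$ and let $w^*(p)=\max_{t_1\le t\le t_2}w_t(p)$. Because $g(y_j)\ge j$,
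$$
\sum_{p\in P}(1+g(p))\,w^*(p)<\infty .
$$
As $K\to\infty$, we have $\tau_n^K\to\tau_n>0$ and $\eta_n^K\to\eta_n$ uniformly on $[t_1,t_2]$. Thus $\a_n^K\to\a_n$, $\C^K\to\C$ strongly, and $\sigma_{jk}^K\to\sigma_{jk}$ weakly.

By \eqref{Kform} and \eqref{pi}, $|\sigma_{jk}^K|(\{p\})\le C_{jk}w^*(p)$ for large $K$ and $t\in[t_1,t_2]$. So for fixed $t$ every subsequence of $\sigma^K_{jk}$ has a further subsequence which converges at each point of $P$. By domination it converges in total variation with the weight $1+g$, and its limit must be $\sigma_{jk}$. Hence $\sigma_{jk}$ is carried by $P$, and $g(\C^K)_{jk}\to g(\C)_{jk}$ boundedly on $[t_1,t_2]$.

We can now pass to the limit in the integrated forms of \eqref{flow} and \eqref{Kflux}. It follows that $\a$ solves \eqref{flow} on $[t_1,t_2]$, and
\begin{equation}\label{limits}
\rho_n^2=\frac{\tau_n\tau_{n+2}}{\tau_{n+1}^2},\qquad
\int_{t_1}^{t_2}\!\!\int|g|\,d\sigma_{n,t}\,dt=\log\frac{\tau_{n+1}}{\tau_n}\,\bigg|_{t_1}^{t_2}.
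\end{equation}

\smallskip\noindent
3. {\sl The initial value does not depend on $c$}. Let $0<t\le1$. The sets $F\subset P_+$ contribute $O(1)$ to $\tau_n(t)$. From every other set remove the point $y_j$ of largest index $j\le\infty$. This gives
\begin{equation}\label{split}
\tau_n(t)=O(1)+\sum_{1\le j\le\infty}w_t(y_j)\,\Psi_n(j,t),
\end{equation}
where
$$
\Psi_n(j,t)=\sum_{\substack{F\subset P_+\cup\{y_i:\,i<j\}\\ \e(F)=n+1}}\omega_t(F)\prod_{p\in F}|p-y_j|^{-2\e(p)} .
$$
These sums do not involve $c$.

For $i<j$ we have $|y_i-y_j|\le2^{-i}$. So for $0\le t\le1$ the term indexed by $F$ is at most $\prod_{p\in F}u(p)$, where $u(x_i)=w_1(x_i)$ and $u(y_i)=4^{-i}$. This bound is summable over $F$. Hence $\Psi_n$ is bounded, it is defined at $t=0$ as well, and
$$
\Psi_n(j,t)\to\Psi_n(\infty,0)>0\qquad\text{as }(j,t)\to(\infty,0).
$$
As $t\downarrow0$, each $w_t(y_j)$ stays bounded while $Z(t):=\sum_{j\le\infty}w_t(y_j)\to\infty$. Therefore \eqref{split} yields
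$$
\tau_n(t)/Z(t)\to\Psi_n(\infty,0).
$$
The same argument applies to $\eta_n$, whose terms have an extra unimodular factor. It shows that $\eta_n(t)/Z(t)$ also has a limit independent of $c$.

Consequently $\a_n(0):=\lim_{t\downarrow0}\a_n(t)$ exists and is independent of $c$. By \eqref{limits}, $\rho_n(0)>0$ and \eqref{flux} holds on every $[0,T]$. Then $\a_n'$ is integrable near $0$, and $\a$ is a solution on $[0,\infty)$.

\smallskip\noindent
4. {\sl The solutions are distinct}. Fix $t>0$ and write $\tau_n=a_n+cb_n$. Here $a_n>0$ is the sum over the sets not containing $z$, and $b_n=e^{-tg(z)}\Psi_n(\infty,t)>0$. For $n\ge0$, a set with $\e(F)=n+1$ has at least $n+1$ points in $P_+$. With \eqref{add} this gives
$$
b_n\le\Big(\frac49\Big)^{n+1}a_{n+1}\le\Big(\frac49\Big)^{n+1}a_n\sum_iw_t(x_i).
$$
So $b_n/a_n\to0$ as $n\to+\infty$.

Suppose that $c$ and $c'$ give the same sequence $\a(t)$. By \eqref{limits}, the ratios $(a_n+cb_n)/(a_n+c'b_n)$ form a geometric progression. They tend to $1$, so they all equal $1$, and $c=c'$. The proof is complete. \hfill$\square$

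\section{Stationary initial data}

On the whole line, stationarity can take the place of boundedness. Let $\theta$ be an invertible measure preserving map of a probability space $\Omega$. A measurable function $a:\Omega\to\ov\DD$ generates the random sequence $\a_n=a\circ\theta^n$. By the shift symmetry, the \emph{density of states} $\cN=\EE\,\sigma_n$ does not depend on $n$.

A \emph{stationary solution} on $[0,T]$ is a jointly measurable function $a_t(\xi)$ on $[0,T]\times\Omega$ such that $\a_n(t)=a_t\circ\theta^n$ is almost surely a solution, and the integral in \eqref{flux} has finite expectation.

\medskip\noindent
{\bf Theorem 8}. {\it Let $g$ be any symbol, let $T>0$, and let $a_0$ have density of states $\cN$. A stationary solution on $[0,T]$ exists if and only if $g\in L^1(\cN)$. It is then almost surely unique, exists for all times, and preserves $\cN$. The solutions for two such symbols $g$ and $h$ satisfy}
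$$
\EE\,|a_t^g-a_t^h|\le|t|\,\|g-h\|_{L^1(\cN)} .
$$

\noindent{\it Proof}. We write $\|\cdot\|$ for the norms of both $L^1(\Omega)$ and $L^1(\cN)$.

\smallskip\noindent
1. {\sl Necessity}. Along a stationary solution $(\C^k)'=[A,\C^k]$ for $k\ge0$. For almost every $t$, the numbers $f(n,j)=\EE\,A_{nj}(\C^k)_{jn}$ are finite, vanish for $|n-j|>2k$, and satisfy $f(n+2,j+2)=f(n,j)$. Hence
$$
\sum_{n=0,1}\EE\,[A,\C^k]_{nn}=\sum_{n=0,1}\sum_j\big(f(n,j)-f(j,n)\big)=0 .
$$
So the moments of the density of states are conserved. The expectation of \eqref{flux} is then $T\|g\|$, and $g\in L^1(\cN)$.

\smallskip\noindent
2. {\sl Existence}. Let $\cX$ be the set of all $a:\Omega\to\ov\DD$ with density of states $\cN$. It is closed in $L^1(\Omega)$. For $a\in\cX$ and $g\in L^1(\cN)$ put $v_g(a)=\rho_0\,g(\C)_{10}$. This is linear in $g$, and
\begin{equation}\label{vg}
\|v_g(a)\|\le\tfrac12\,\EE\int|g|\,d(\sigma_0+\sigma_1)=\|g\| .
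\end{equation}

Let $\phi$ be a real Laurent polynomial. Expand $\phi(\C)_{10}$ as a sum over paths from $0$ to $1$. A factor $\rho_j$ appears at each crossing of the bond $\{j,j+1\}$, hence an even number of times for $j\ne0$ and an odd number for $j=0$. So $v_\phi$ is a polynomial in finitely many $\a_j$, $\ov\a_j$, and it is Lipschitz on $\cX$. Such $\phi$ are dense in the real space $L^1(\cN)$. By \eqref{vg}, every $v_g$ is therefore continuous on $\cX$.

By Theorem 5 and Step 1, $\cS^\phi$ acts on $\cX$. By Gronwall's inequality the maps $\cS^{t\phi}$ are Lipschitz on $\cX$, uniformly for bounded $t$. For two Laurent polynomials $g$ and $h$, the relation $\cS^g=\cS^{g-h}\cS^h$ and \eqref{vg} give
\begin{equation}\label{lip}
\|\cS^ga-\cS^ha\|\le\|g-h\|,\qquad a\in\cX .
\end{equation}
So for every $g\in L^1(\cN)$ we can define $\cS^g=\lim_{\phi\to g}\cS^\phi$, uniformly on $\cX$. These maps are continuous. The group law, the bound \eqref{lip} and the identity
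\begin{equation}\label{int}
\cS^{tg}a=a+\int_0^tv_g(\cS^{sg}a)\,ds
\end{equation}
all pass to the limit. Choose a jointly measurable version of the integrand and integrate it pathwise. By Fubini's theorem this gives a stationary solution for all times. The stated estimate is \eqref{lip}.

\smallskip\noindent
3. {\sl Uniqueness}. Let $a_t$ be any stationary solution. By Step 1 it stays in $\cX$, and $a_t=a_0+\int_0^tv_g(a_s)\,ds$ in $L^1(\Omega)$. As $v_g$ is bounded and continuous, $a_t$ is continuously differentiable in $L^1(\Omega)$. Comparison with \eqref{int} gives
$$
\|a_{t+s}-\cS^{sg}a_t\|=o(s),\qquad s\to0.
$$
Fix a real Laurent polynomial $\phi$ and consider the continuous curve $b_t=\cS^{-t\phi}a_t$. Let $L$ be a Lipschitz constant for the maps $\cS^{-t\phi}$, $0\le t\le T$. By the group law and \eqref{lip},
\begin{align*}
\|b_{t+s}-b_t\|&\le L\,\|a_{t+s}-\cS^{sg}a_t\|+\|\cS^{-t\phi+s(g-\phi)}a_t-\cS^{-t\phi}a_t\|\\
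&\le o(s)+|s|\,\|g-\phi\| .
\end{align*}
Hence $\|\cS^{-t\phi}a_t-a_0\|\le t\|g-\phi\|$. Letting $\phi\to g$, we get $\cS^{-tg}a_t=a_0$, that is, $a_t=\cS^{tg}a_0$ almost surely for each $t$. Since the paths are continuous, the solution is almost surely unique. \hfill$\square$

\end{document}
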